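\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath, amsthm, amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\I}{{\rm I}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[$C^{\sigma+\alpha}$ regularity via semiconcavity]{$C^{\sigma+\alpha}$ regularity for concave nonlocal equations with rough kernels via semiconcavity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of Serra's $C^{\sigma+\alpha}$ interior estimate for concave nonlocal fully nonlinear equations of order $\sigma\in(0,2)$, with kernels that are rough in $y$ and $C^\alpha$ in $x$.

Evaluating the equation at a maximum point of a second difference shows that the solution is semiconcave. A hole-filling inequality then turns this one-sided bound into the full estimate. The proof uses no Harnack inequality, Liouville theorem, blow-up, or linear regularity theory, and it gives an explicit range of exponents $\alpha$.
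\end{abstract}

\maketitle

\section{Introduction and results}

Caffarelli and Silvestre \cite{CS3} proved a nonlocal version of the theorem of Evans \cite{Ev} and Krylov \cite{Kr}: bounded solutions of concave translation invariant equations of order $\sigma\in(0,2)$ are $C^{\sigma+\alpha}$ in the interior, provided the kernels are smooth away from the origin. Serra \cite{Se} removed this smoothness assumption for solutions in $C^\alpha(\R^n)$, and also allowed the equation to depend on $x$. Our purpose is to give a short and self-contained proof of Serra's theorem.

We write
\[ \delta^2u(x,y)=\tfrac12\bigl(u(x+y)+u(x-y)-2u(x)\bigr), \]
and denote by $\mathcal L_0$ the class of operators $Lu(x)=\int_{\R^n}\delta^2u(x,y)K(y)\,dy$ with $K$ measurable, even, and such that
\begin{equation}\label{ell}
\frac{\lambda(2-\sigma)}{|y|^{n+\sigma}}\le K(y)\le \frac{\Lambda(2-\sigma)}{|y|^{n+\sigma}}.
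\end{equation}
The concave operators of \cite{Se} are
\begin{equation}\label{op}
\I(u,x)=\inf_{a\in\mathcal A}\left(\int_{\R^n}\delta^2u(x,y)K_a(x,y)\,dy+c_a(x)\right).
\end{equation}
Here the index set $\mathcal A$ is arbitrary, each kernel $K_a(x,\cdot\,)$ satisfies \eqref{ell}, and
\begin{gather}
\int_{B_{2r}\setminus B_r}\bigl|K_a(x,y)-K_a(x',y)\bigr|\,dy\le A_0|x-x'|^\alpha\,\frac{2-\sigma}{r^\sigma},\label{Kx}\\
\|c_a\|_{C^\alpha(B_1)}\le C_0\label{cx}
\end{gather}
for all $a\in\mathcal A$, $x,x'\in\R^n$, and $r>0$.

We prove \cite[Theorem 1.1]{Se} with an explicit value of the exponent $\bar\alpha$.

\begin{thm}\label{thm}
Given $\sigma\in(0,2)$ and $0<\lambda\le\Lambda$, set
\begin{equation}\label{abar}
\bar\alpha=c_n(2-\sigma)\frac{\lambda}{\Lambda},
\end{equation}
where $c_n\in(0,1/2)$ is a suitable dimensional constant. Let $0<\alpha<\bar\alpha$ with $\sigma+\alpha\notin\mathbb Z$, and let $\I$ be as in \eqref{ell}--\eqref{cx}. Then every solution $u\in C^{\sigma+\alpha}(B_1)\cap C^\alpha(\R^n)$ of $\I(u,x)=0$ in $B_1$ satisfies
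\[ \|u\|_{C^{\sigma+\alpha}(B_{1/2})}\le C\bigl(C_0+\|u\|_{C^\alpha(\R^n)}\bigr), \]
with $C=C(n,\sigma,\alpha,\lambda,\Lambda,A_0)$.
\end{thm}

Let us make two remarks on the statement.
\begin{itemize}
\item As in \cite{Se}, this is an a priori estimate. The function $u$ is assumed to be locally $C^{\sigma+\alpha}$ in $B_1$, and the equation holds pointwise.

\item As in \cite[Theorem 1.1]{Se}, both $\bar\alpha$ and $C$ depend on $\sigma$. Serra remarks that his proof can be modified to give constants that are uniform as $\sigma\to2$; see also \cite{DZ}. Our argument does not give that refinement, so it does not recover the second order Evans--Krylov theorem in the limit.
\end{itemize}

The proof in \cite{Se} has three stages. The first is a Liouville theorem, obtained by the improvement of oscillation of \cite{CS3}. It relies on the $L^\eps$ estimate of \cite{CS}, on a local maximum principle, and on Schauder estimates for the fractional Laplacian. The second stage is a blow-up argument, and the third is a perturbation and localization argument. Dong and Zhang \cite{DZ}, Kim and Lee \cite{KL}, and recently Ciomaga, Rodr\'iguez-Paredes and Topp \cite{CRT} extended the theorem following this scheme. The presentation in the book \cite[Section 3.5]{FR} also argues by compactness. For other approaches, see Jin and Xiong \cite{JX}, who treat smooth kernels by a recursive Evans--Krylov theorem, and Chang-Lara and Kriventsov \cite{CK}, who treat parabolic equations with rough kernels.

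Here the first two stages, together with the theory behind them, are replaced by two direct computations. After a cutoff we work with a compactly supported function $v$. The first computation shows that $m(h)=\max_x\delta^2v(x,h)$ satisfies
\[ 4m(h)\le m(2h)+C|h|^{\sigma+\alpha}. \]
Since $\sigma+\alpha<2$, this gives the semiconcavity bound $\delta^2v(x,h)\le C|h|^{\sigma+\alpha}$, which already suffices when $\sigma+\alpha<1$.

Semiconcavity means that the integrand of $Lv(0)$ has a sign, up to a harmless error. Hence the part of the integral over $B_r$ controls the oscillation of $\nabla v$ around $0$, summed over \emph{all} scales below $r$. In the second computation we compare the equation at $0$ with the equation at a nearby point where $v$ is touched from below by a paraboloid. This bounds that sum by a tail involving only the scales above $r$. Such an inequality forces a power decay as $r\to0$.

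Several ingredients have a history. That second differences of solutions to concave equations are subsolutions is the starting point of \cite{Ev,Kr,CS3}, and the comparison of $\delta^2v(z,\cdot\,)$ with $\delta^2v(0,\cdot\,)$ through the equation is taken from \cite{CS3,Se}. Brandt \cite{Br} obtained interior estimates by applying the maximum principle to finite differences. Reading an integral bound off a nonlocal equation at a maximum point is an idea of Silvestre \cite{Si06}. One-sided second derivative bounds for nonlocal Bellman equations with smooth kernels were proved by the Bernstein technique in \cite{CDV,RTW}. The closest precedent for our overall plan is in nonlocal obstacle problems, where one proves semiconvexity first and deduces H\"older continuity of the gradient from it; see \cite{Si07} and \cite[Section 2]{CRS}. Hole filling is due to Widman \cite{Wi}, and the final absorption argument is the standard one of Simon \cite{Sim}. To our knowledge, Lemmas \ref{lemsemi} and \ref{lemhole} below, and their use to prove Theorem \ref{thm}, are new.

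Section \ref{secglobal} contains the two computations and the resulting estimate in $\R^n$. In Section \ref{seclocal} we reduce Theorem \ref{thm} to that estimate.

Our notation is as follows.
\begin{itemize}
\item We set $\beta=\sigma+\alpha$. By \eqref{abar} we always have $\alpha<1$ and $\beta\in(0,1)\cup(1,2)$.
\item When $\beta>1$, $[u]_{C^\beta}$ is the $C^{\beta-1}$ seminorm of $\nabla u$. In both cases, $|\delta^2u(x,y)|\le [u]_{C^\beta(B)}|y|^\beta$ whenever $x\pm y$ lie in the ball $B$.
\item Constants $C_n$ depend only on $n$. Constants $C$ depend only on $n$, $\sigma$, $\alpha$, $\lambda$, $\Lambda$ and, in Section \ref{seclocal}, on $A_0$. Both may change from line to line.
\end{itemize}

\section{The estimate in the whole space}\label{secglobal}

The equation will be used only through property \eqref{H} below. It says that each point is an approximate minimum point of $Lv$ for some linear operator $L$. For a solution, $L$ will be an operator that nearly attains the infimum in \eqref{op} at that point.

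\begin{prop}\label{propglobal}
Let $\alpha$ be as in Theorem \ref{thm}, let $v\in C^\beta(\R^n)$ have compact support, and let $F>0$. Suppose that for every $x\in\R^n$ and $r>0$ there is $L\in\mathcal L_0$ such that
\begin{equation}\label{H}
Lv(x+h)\ge Lv(x)-Fr^\alpha\quad\mbox{for all }|h|\le r.
\end{equation}
Then $[v]_{C^\beta(\R^n)}\le CF$.
\end{prop}

Dividing $v$ by $F$, we assume in this section that $F=1$. The two lemmas that follow hold for all $\alpha\in(0,1)$ with $\beta\in(0,1)\cup(1,2)$. The constant $c_n$ is chosen afterwards.

\begin{lem}[Semiconcavity]\label{lemsemi}
For all $x,h\in\R^n$ we have
\begin{align}
|v(x+h)-v(x)|&\le C|h|^\beta &&\mbox{if }\beta<1,\label{low}\\
v(x+h)-v(x)-\nabla v(x)\cdot h&\le C|h|^\beta &&\mbox{if }\beta>1.\label{semi}
\end{align}
\end{lem}

\begin{proof}
Fix $h\ne0$. The function $w=\delta^2v(\,\cdot\,,h)$ is continuous and compactly supported, so it attains its maximum $m(h)$ at some point $x_0$. Let $L$, with kernel $K$, be given by \eqref{H} for $x=x_0$ and $r=|h|$. Since $L$ commutes with translations,
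\[
\int_{\R^n}\bigl(m(h)-w(x_0+y)\bigr)K(y)\,dy=-Lw(x_0)=-\delta^2(Lv)(x_0,h)\le|h|^\alpha .
\]
The integrand is nonnegative, and $K\ge\lambda(2-\sigma)(2|h|)^{-n-\sigma}$ in $B_{2|h|}$. Therefore
\begin{equation}\label{mean}
\int_{B_{2|h|}(x_0)}\bigl(m(h)-w(x)\bigr)\,dx\le C|h|^{n+\beta}.
\end{equation}
On the other hand, for every $x$,
\[ w(x+h)+2w(x)+w(x-h)=\delta^2v(x,2h)\le m(2h). \]
Average this over $x\in B_{|h|}(x_0)$. By \eqref{mean}, each of $w(x+h)$, $w(x)$, $w(x-h)$ has average at least $m(h)-C|h|^\beta$, and so
\[ 4m(h)\le m(2h)+C|h|^\beta. \]
The number $S=\sup_{h\ne0}|h|^{-\beta}m(h)$ is finite because $v\in C^\beta(\R^n)$, and we have shown that $4S\le2^\beta S+C$. As $\beta<2$, it follows that $S\le C$.

Now fix $x$ and $h$, and let $q(t)=\bigl(v(x+th)-v(x)\bigr)/t$ for $t>0$. Then
\[ q(2t)-q(t)=t^{-1}\delta^2v(x+th,th)\le St^{\beta-1}|h|^\beta. \]
If $\beta>1$, summing over $t=\frac12,\frac14,\dots$ gives \eqref{semi}. If $\beta<1$, we sum over $t=1,2,4,\dots$ and use that $q(t)\to0$ as $t\to\infty$. This gives $v(x)-v(x+h)\le C|h|^\beta$, and \eqref{low} follows by exchanging the two points.
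\end{proof}

It remains to treat the case $\beta>1$. Let
\[ G(s)=\sup_{B_s}|\nabla v-\nabla v(0)|, \]
which is continuous and nondecreasing, and define
\[
E(r)=\int_0^r\frac{G(s)}{s^{\sigma}}\,ds,\qquad T(r)=r\int_r^\infty\frac{G(s)}{s^{1+\sigma}}\,ds .
\]
Since $G(s)\le[v]_{C^\beta(\R^n)}s^{\beta-1}$ and $0<\alpha<1$, both integrals converge and
\begin{equation}\label{apriori}
E(r)+T(r)\le C[v]_{C^\beta(\R^n)}\,r^\alpha.
\end{equation}
Moreover, by the monotonicity of $G$,
\begin{equation}\label{GT}
T(r)\ge r\int_{4r}^\infty\frac{G(s)}{s^{1+\sigma}}\,ds\ge\frac1{32}\,r^{1-\sigma}G(4r).
\end{equation}
The essential feature of the next inequality is that the coefficient of $T$ does not depend on $\alpha$.

\begin{lem}[Hole filling]\label{lemhole}
If $\beta>1$, then for all $r>0$
\begin{equation}\label{hole}
E(r)\le\frac{C_n\Lambda}{(2-\sigma)\lambda}\,T(r)+Cr^\alpha.
\end{equation}
\end{lem}

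\begin{proof}
Let $C_1$ be the constant in \eqref{semi}, and set
\[ U(x)=v(0)+\nabla v(0)\cdot x-v(x),\qquad W(x)=U(x)+C_1|x|^\beta. \]
Then $\delta^2U=-\delta^2v$ and $G(s)=\sup_{B_s}|\nabla U|$. By \eqref{semi} at the origin, $W\ge0$.

\smallskip
\emph{Step 1. We bound $E$ by an integral of $W$.} For $x,h\in B_s$, \eqref{semi} and $W(x)\ge0$ give
\[ \nabla U(x)\cdot h\le U(x+h)-U(x)+C_1s^\beta\le W(x+h)+2C_1s^\beta. \]
Integrate in $h$ over the half of $B_s$ where $\nabla U(x)\cdot h\ge0$, and take the supremum over $x\in B_s$. Since $W\ge0$, we get
\[ G(s)\le\frac{C_n}{s^{n+1}}\int_{B_{2s}}W(y)\,dy+Cs^{\beta-1}. \]
We multiply by $s^{-\sigma}$ and integrate over $(0,r)$. Fubini's theorem and the bound $\int_{|y|/2}^\infty s^{-n-1-\sigma}ds\le 2^{n+2}|y|^{-n-\sigma}$ yield
\begin{equation}\label{EW}
E(r)\le C_n\int_{B_{2r}}\frac{W(y)}{|y|^{n+\sigma}}\,dy+Cr^\alpha.
\end{equation}

\smallskip
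\emph{Step 2. We find a good point $z$.} Let $R=2r$. The function $U(x)-G(2R)|x|^2/R$ vanishes at the origin. It is nonpositive for $R\le|x|\le2R$, because $U(x)\le G(2R)|x|$ there. Hence its maximum over $\overline{B_{2R}}$ is attained at some $z\in\overline{B_R}$, and at this point
\begin{equation}\label{near}
\delta^2U(z,y)\le \frac{G(2R)}{R}\,|y|^2\quad\mbox{for }|y|\le R.
\end{equation}
Also, since $|z|\le R$, the mean value theorem gives
\begin{equation}\label{far}
\delta^2U(z,y)-\delta^2U(0,y)\le2R\,G(2|y|)\quad\mbox{for }|y|\ge R.
\end{equation}

\smallskip
\emph{Step 3. We compare $0$ with $z$.} By \eqref{H} at $x=z$, with radius $R$ and $h=-z$, there is an even kernel $K$ satisfying \eqref{ell} such that
\[ \int_{\R^n}\bigl(\delta^2U(0,y)-\delta^2U(z,y)\bigr)K(y)\,dy\le R^\alpha. \]
Split this integral at $|y|=R$, and note that $\delta^2U(0,y)=\frac12\bigl(U(y)+U(-y)\bigr)$. Using \eqref{near} and \eqref{far}, then \eqref{ell}, and then \eqref{GT}, we obtain
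\[
\begin{split}
\int_{B_R}UK\,dy&\le\frac{G(2R)}{R}\int_{B_R}|y|^2K\,dy+2R\int_{\R^n\setminus B_R}G(2|y|)K\,dy+R^\alpha\\
&\le C_n\Lambda\left(r^{1-\sigma}G(4r)+r\int_{4r}^\infty\frac{G(s)}{s^{1+\sigma}}\,ds\right)+R^\alpha\\
&\le C_n\Lambda\,T(r)+R^\alpha.
\end{split}
\]
Finally, $W\ge0$ and $\int_{B_R}|y|^\beta K\,dy\le Cr^\alpha$, so
\[
\lambda(2-\sigma)\int_{B_{2r}}\frac{W(y)}{|y|^{n+\sigma}}\,dy\le\int_{B_R}WK\,dy\le C_n\Lambda\,T(r)+Cr^\alpha.
\]
Together with \eqref{EW}, this is \eqref{hole}.
\end{proof}

The proposition now follows by integrating a differential inequality.

\begin{proof}[Proof of Proposition \ref{propglobal}]
Take $c_n=1/(2+C_n)$ in \eqref{abar}, where $C_n$ is the constant in \eqref{hole}. If $\beta<1$ the conclusion is \eqref{low}, so let $\beta>1$.

The function $\Phi=E+T$ satisfies $r\Phi'(r)=T(r)$. By the choice of $c_n$ we have $1+\frac{C_n\Lambda}{(2-\sigma)\lambda}\le1/\bar\alpha$, and hence \eqref{hole} implies $\bar\alpha\,\Phi(r)\le r\Phi'(r)+Cr^\alpha$. Equivalently,
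\[ -\bigl(r^{-\bar\alpha}\Phi(r)\bigr)'\le Cr^{\alpha-\bar\alpha-1}. \]
Since $\alpha<\bar\alpha$, \eqref{apriori} shows that $r^{-\bar\alpha}\Phi(r)\to0$ as $r\to\infty$. Integrating from $r$ to $\infty$, we find $\Phi(r)\le Cr^\alpha$ for all $r>0$. Then \eqref{GT} gives $G(4r)\le Cr^{\beta-1}$, that is,
\[ |\nabla v(x)-\nabla v(0)|\le C|x|^{\beta-1}\quad\mbox{for all }x\in\R^n. \]
The hypotheses are invariant under translations, so the same holds with any point in place of the origin.
\end{proof}

\section{Localization and proof of Theorem \ref{thm}}\label{seclocal}

We now check that a cutoff of $u$ satisfies \eqref{H}. Both the cutoff and the dependence of the kernels on $x$ produce only lower order errors, so $A_0$ need not be small.

Set $N=C_0+\|u\|_{C^\alpha(\R^n)}$, which we may assume is positive. We may also assume that the kernels are even in $y$: replacing $K_a(x,\cdot\,)$ by its even part leaves $\I$ unchanged and preserves \eqref{ell} and \eqref{Kx}. We will use the elementary inequality
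\begin{equation}\label{interp}
\|u\|_{C^\beta(B)}\le C\bigl([u]_{C^\beta(B)}+\|u\|_{L^\infty(B)}\bigr)\quad\mbox{for }B=B_1\mbox{ or }B_{1/2}.
\end{equation}

\begin{prop}\label{proplocal}
In the setting of Theorem \ref{thm}, suppose in addition that $u\in C^\beta(\overline{B_1})$. Then, for every $\eps>0$,
\[ [u]_{C^\beta(B_{1/4})}\le\eps\,[u]_{C^\beta(B_1)}+C_\eps N, \]
with $C_\eps=C_\eps(n,\sigma,\alpha,\lambda,\Lambda,A_0)$.
\end{prop}

\begin{proof}
Fix a nonnegative $\eta\in C^\infty_c(B_{1/2})$ equal to $1$ in $B_{1/4}$, and let $v=\eta u$. Products with $\eta$ are extended by zero outside $B_{1/2}$. Let $k=1$ if $\sigma<1$ and $k=2$ if $\sigma\ge1$, and let $\tau=\min\{\alpha,k-\sigma\}>0$. For $\rho\in(0,1/4)$ to be chosen, set
\[ Q=\rho^\tau\|u\|_{C^\beta(B_1)}+\rho^{-\sigma}N. \]

\smallskip
\emph{Step 1. The error from the cutoff.} We have $\delta^2v(x,y)=\eta(x)\,\delta^2u(x,y)+\Gamma(x,y)$, where
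\[
\begin{split}
\Gamma(x,y)&=\frac12\sum_\pm\bigl(\eta(x\pm y)-\eta(x)\bigr)u(x\pm y)\\
&=u(x)\,\delta^2\eta(x,y)+\frac12\sum_\pm\bigl(\eta(x\pm y)-\eta(x)\bigr)\bigl(u(x\pm y)-u(x)\bigr).
\end{split}
\]
The first expression shows that $\|\Gamma(\,\cdot\,,y)\|_{C^\alpha(\R^n)}\le CN$ for all $y$. For $|y|<1/4$, the function $\Gamma(\,\cdot\,,y)$ is supported in $B_{3/4}$ and
\[ \|\Gamma(\,\cdot\,,y)\|_{C^\alpha(\R^n)}\le C|y|^k\|u\|_{C^\beta(B_1)}. \]
Indeed, if $\sigma<1$ this follows from the first expression and $\|\eta(\,\cdot\pm y)-\eta\|_{C^\alpha}\le C|y|$. If $\sigma\ge1$ it follows from the second, using also that $\|\delta^2\eta(\,\cdot\,,y)\|_{C^\alpha}\le C|y|^2$ and
\[ \|u(\,\cdot\pm y)-u\|_{C^\alpha(B_{3/4})}\le|y|\,\|\nabla u\|_{C^\alpha(B_1)}\le C|y|\,\|u\|_{C^\beta(B_1)}. \]
Integrating separately over $|y|<\rho$ and $|y|\ge\rho$, we obtain
\begin{equation}\label{err1}
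\int_{\R^n}\|\Gamma(\,\cdot\,,y)\|_{C^\alpha(\R^n)}\frac{dy}{|y|^{n+\sigma}}\le CQ.
\end{equation}

\smallskip
\emph{Step 2. The error from freezing the kernel.} Let $x'\in B_{1/2}$. Then $|\delta^2u(x',y)|$ is at most $[u]_{C^\beta(B_1)}|y|^\beta$ for $|y|<\rho$, and at most $2N$ for all $y$. We apply \eqref{Kx} with $r=2^j\rho$ and sum the two geometric series, over $j<0$ and over $j\ge0$. This gives, for all $x\in\R^n$ and $a\in\mathcal A$,
\begin{equation}\label{err2}
\int_{\R^n}|\delta^2u(x',y)|\,\bigl|K_a(x,y)-K_a(x',y)\bigr|\,dy\le CQ|x-x'|^\alpha.
\end{equation}

\smallskip
\emph{Step 3. Verification of \eqref{H}.} For $x'\in B_1$ let
\[ e_a(x')=\int_{\R^n}\delta^2u(x',y)K_a(x',y)\,dy+c_a(x'). \]
The equation says that $\inf_ae_a=0$ in $B_1$. Hence $\eta e_a\ge0$ in $\R^n$ for every $a$, and, given $x\in\R^n$ and $r>0$, we can choose $a$ with $(\eta e_a)(x)\le Qr^\alpha$. Let $L\in\mathcal L_0$ be the operator with kernel $K_a(x,\cdot\,)$. For every $x'\in\R^n$,
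\[
Lv(x')=(\eta e_a)(x')+f(x')+\eta(x')\int_{\R^n}\delta^2u(x',y)\bigl(K_a(x,y)-K_a(x',y)\bigr)\,dy,
\]
where
\[ f(x')=\int_{\R^n}\Gamma(x',y)K_a(x,y)\,dy-(\eta c_a)(x'). \]
In the formula for $Lv(x')$, the first term is nonnegative, and it is at most $Qr^\alpha$ at $x'=x$. The second satisfies $[f]_{C^\alpha(\R^n)}\le CQ$, by \eqref{err1} and \eqref{cx}. The third is at most $CQ|x-x'|^\alpha$ in absolute value, by \eqref{err2}. Therefore
\[ Lv(x')\ge Lv(x)-CQr^\alpha\quad\mbox{whenever }|x'-x|\le r, \]
which is \eqref{H} with $F=CQ$.

Proposition \ref{propglobal} and \eqref{interp} now give
\[ [u]_{C^\beta(B_{1/4})}\le[v]_{C^\beta(\R^n)}\le CQ\le C\rho^\tau[u]_{C^\beta(B_1)}+C\rho^{-\sigma}N, \]
with $C$ independent of $\rho$. We conclude by choosing $\rho$ so that $C\rho^\tau\le\eps$.
\end{proof}

It only remains to absorb the term containing $\eps$.

\begin{proof}[Proof of Theorem \ref{thm}]
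Let $B_r(z)\subset B_{3/4}$. The function $u(z+r\,\cdot\,)$ solves in $B_1$ the equation with kernels $r^{n+\sigma}K_a(z+rx,ry)$ and free terms $r^\sigma c_a(z+rx)$. Since $r<1$, these satisfy \eqref{ell}, \eqref{Kx}, and \eqref{cx} with the same constants, and the $C^\alpha(\R^n)$ norm of the solution has not increased. Proposition \ref{proplocal} thus gives
\begin{equation}\label{scaled}
r^\beta[u]_{C^\beta(B_{r/4}(z))}\le\eps\,r^\beta[u]_{C^\beta(B_r(z))}+C_\eps N.
\end{equation}

Let $d(x)=3/4-|x|$ and
\[ M=\sup_{x\in B_{3/4}}d(x)^\beta\,[u]_{C^\beta(B_{d(x)/2}(x))}, \]
which is finite because $u\in C^\beta(\overline{B_{3/4}})$. Fix $x\in B_{3/4}$ and write $d=d(x)$. If $z\in B_{d/2}(x)$, then $d/4\le d(z)/2$, and \eqref{scaled} with $r=d/4$ yields
\[ (d/4)^\beta\,[u]_{C^\beta(B_{d/16}(z))}\le\eps M+C_\eps N. \]
Any segment in $B_{d/2}(x)$ splits into eight equal pieces, each contained in one of these balls $B_{d/16}(z)$. Since $4^\beta\le16$, it follows that
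\[ d^\beta\,[u]_{C^\beta(B_{d/2}(x))}\le128\,(\eps M+C_\eps N). \]
Taking the supremum over $x$ and choosing $\eps=1/256$, we get $M\le CN$.

In particular, $[u]_{C^\beta(B_{1/8}(x))}\le CN$ for every $x\in B_{1/2}$. Splitting segments once more gives $[u]_{C^\beta(B_{1/2})}\le CN$, and \eqref{interp} completes the proof.
\end{proof}

\end{document}
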